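\documentclass[prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title{Matter--antimatter asymmetry in a general Bianchi IX universe:\\ exact threshold and universal bounds for fermion level crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anisotropic cosmologies can create a net fermion number when energy levels cross zero. Explicit counts in the Bianchi IX model have relied on axial symmetry. We treat the general model, with unequal axes $a\le b\le c$, arbitrary rotation and arbitrary time dependence. We prove that the number $N$ of crossed levels vanishes exactly when $\sqrt c\le\sqrt a+\sqrt b$, and we determine the Dirac eigenvalue closest to zero in this whole region. Beyond the threshold, $N$ lies between two explicit constant multiples of $(Rab)^2$, where $R$ is the spatial scalar curvature. The Einstein equations with non-negative energy density then bound the density of crossed levels by $|H|^3/8\pi^2$, where $H$ is the Hubble rate. This constant is optimal to within a factor of four. Rotation does not change the net charge, and a recently reported rotational asymmetry of the Dirac spectrum cancels between modes.
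\end{abstract}

\maketitle

\section{Introduction}

The excess of matter over antimatter is not explained by the Standard Model in an isotropic universe. It is therefore natural to ask what an anisotropic early phase could contribute. The Bianchi IX model is the usual setting for this question, because it contains the closed FLRW universe, admits rotation, and underlies the BKL description of the singularity \cite{BKL,Misner}.

Gibbons showed that an axisymmetric Bianchi IX universe can create a net number of Weyl fermions \cite{Gib1,Gib2}. More recently, Vardanyan \cite{Var} solved the massive Dirac equation on fixed axisymmetric backgrounds. She found a spin splitting due to anisotropy and reported a particle--antiparticle splitting due to rotation. The triaxial geometry and the time-dependent problem were left for later work.

Here we remove both restrictions. Let $a\le b\le c$ be the principal axes of a spatial slice, $R$ its scalar curvature and $D$ its Dirac operator. Let $N$ be the number of eigenvalues of $D$, with multiplicity, that have become negative in deforming the round sphere into this slice. We prove the following.
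\begin{enumerate}
\item[(i)] $N=0$ if and only if $\sqrt c\le\sqrt a+\sqrt b$. In this region the smallest modulus of an eigenvalue of $D$ is
\begin{equation}
\epsilon_0=\frac{2(ab+bc+ca)-a^2-b^2-c^2}{2abc}. \label{eps0}
\end{equation}
\item[(ii)] Along every ray from the origin of Misner's anisotropy plane with $b<c$, each positive level of the round sphere crosses zero exactly once. No negative level ever does.
\item[(iii)] Whenever $\sqrt c>\sqrt a+\sqrt b$,
\begin{equation}
\frac1{150}\left(\frac{Rab}{8}\right)^2\le N\le\frac34\left(\frac{Rab}{8}\right)^2. \label{law}
\end{equation}
\item[(iv)] If the Einstein equations hold with non-negative energy density and $N>0$, then
\begin{equation}
\frac{N}{\Vol}<\frac{|H|^3}{8\pi^2}. \label{hubble}
\end{equation}
The constant cannot be lowered below $1/32\pi^2$.
\end{enumerate}
The net charge created in a Weyl field between two times is the change in $N$, up to a sign fixed by the chirality. These statements therefore say when geometry produces an asymmetry and how large it is.

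The paper is organized as follows. Section~\ref{found} reviews earlier results. Section~\ref{field} sets up the Dirac field and examines the role of rotation. Section~\ref{harm} develops the harmonic analysis. Section~\ref{cross} derives (i)--(iv), and Sec.~\ref{con} concludes. The eigenvalue estimates are proved in Appendix~\ref{appA}, and the levels are counted in Appendix~\ref{appB}.

\section{Conceptual foundations: spectral asymmetry and level crossing}\label{found}

\subsection{Charge creation by geometry}

When a negative level of a Weyl field becomes positive, an occupied state of the Dirac sea becomes a particle with no accompanying hole. This is Gibbons's mechanism. B\"ar and Strohmaier \cite{BS} made it rigorous for general spatially compact spacetimes. Their formula contains the $\eta$-invariants of the initial and final slices, so evaluating it requires knowledge of the spectra.

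The local anomaly alone does not supply this information, since part of the anomalous charge resides in the vacuum. Kamada and Kume \cite{KK} stress this distinction for gravitational leptogenesis, and it has also been analyzed in the Bianchi II model \cite{Stone}. Throughout this paper, ``charge'' means the number of particles minus the number of antiparticles.

\subsection{The Dirac spectrum of homogeneous three-spheres}

With two equal axes the spectrum is known in closed form \cite{Hitchin,Bar}, and the first zero mode appears at $c=4a=4b$. Studies of level crossing on $S^3$ have used this family \cite{Gib1,Gib2,BL,KK,IR}.

For three unequal axes, Dowker and Pettengill \cite{DP} reduced the problem to an asymmetric top with spin, which has no general closed solution. The strongest result known to us is due to Kling and Schueth \cite{KS}. They proved that \eqref{eps0} is the smallest modulus of an eigenvalue when $R>0$, that is, when $c<a+b$. Henkel and Lauret \cite{HL} have since found the lowest eigenvalue on one-forms for all axes.

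Level crossing requires $R<0$, so it lies outside the range of the Kling--Schueth theorem. Result (i) extends that theorem up to the boundary where $\epsilon_0$ changes sign. Results (ii)--(iv) concern the geometries beyond this boundary.

\section{Dirac spinor field in Bianchi IX cosmology}\label{field}

\subsection{The line element}

Let $e_i$ be left-invariant vector fields on $S^3=\mathrm{SU}(2)$ with $[e_i,e_j]=2\varepsilon_{ijk}e_k$, and let $\omega^i$ be the dual forms. In Gaussian normal coordinates the general Bianchi IX metric is
\begin{equation}
ds^2=-dt^2+h_{ij}(t)\,\omega^i\omega^j. \label{metric}
\end{equation}
Here $h(t)$ is any smooth positive definite matrix, and its principal directions may rotate arbitrarily. Its eigenvalues are $a^2\le b^2\le c^2$, and $\Vol=2\pi^2abc$. In the Misner variables of Ref.~\cite{Var}, the axes are $2e^{\alpha+\beta_i}$. We write
\begin{equation}
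x=\frac1a\ \ge\ y=\frac1b\ \ge\ z=\frac1c,\qquad C=\frac{a^2+b^2+c^2}{2abc}.
\end{equation}
Two elementary inequalities will be needed:
\begin{equation}
C-x=\frac{a^2+(c-b)^2}{2abc}>0,\qquad 2C\ge x+y+z. \label{Cx}
\end{equation}
The scalar curvature is $R=8(x^2+y^2+z^2-C^2)$ \cite{KS}. We use it in the dimensionless form
\begin{equation}
P:=-\frac{Rab}{8}=\frac{C^2-x^2-y^2-z^2}{xy}=\frac{[c^2-(a+b)^2]\,[c^2-(b-a)^2]}{4abc^2}. \label{P}
\end{equation}

\subsection{Dirac field equation}

Choose a left-invariant orthonormal frame that is parallel along $\partial_t$, and multiply the spinor by $(\det h)^{1/4}$. The Dirac equation with mass $M$ then takes the standard form \cite{BGM}
\begin{equation}
i\partial_t\begin{pmatrix}\Psi_+\\ \Psi_-\end{pmatrix}=\begin{pmatrix}D(t)&M\\ M&-D(t)\end{pmatrix}\begin{pmatrix}\Psi_+\\ \Psi_-\end{pmatrix}, \label{dirac}
\end{equation}
where $D(t)$ is the Dirac operator of the slice. The orientation of $S^3$ decides which of $\Psi_\pm$ is left-handed.

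Put $K_i=ie_i$, so that $[K_i,K_j]=2i\varepsilon_{ijk}K_k$. At each time, a constant spin rotation and a right translation bring $D$ to principal axes, where \cite{Bar,KS}
\begin{equation}
D=A-C,\qquad A=xs_1+ys_2+zs_3,\qquad s_i=-\sigma_iK_i\quad\text{(no sum)}. \label{D}
\end{equation}
Each eigenvalue $\epsilon$ of $D$ gives two Dirac energies $\pm\sqrt{M^2+\epsilon^2}$.

\subsection{Rotation and charge conjugation}

If the axes rotate, the transformation to principal axes depends on time. It then adds to both diagonal entries of \eqref{dirac} the same term $\sum_i(\Omega_iK_i+\Omega_i'\sigma_i)$, with real coefficients.

Let $\Theta$ be complex conjugation followed by $\sigma_2$. It anticommutes with every $K_i$ and $\sigma_i$, so it commutes with $D$ and anticommutes with the rotation term. Hence the charge conjugation
\begin{equation}
(\Psi_+,\Psi_-)\mapsto(\Theta\Psi_-,-\Theta\Psi_+)
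\end{equation}
anticommutes with the full Hamiltonian. The Dirac spectrum is therefore symmetric under $E\to-E$, with multiplicities, for any rotation.

This standard symmetry changes the interpretation of the quartic energy equation in Sec.~V\,B of Ref.~\cite{Var}. Its linear coefficient is odd in the magnetic quantum number $m$, and the other coefficients are even. A root $E$ at $m$ is thus matched by a root $-E$ at $-m$, and the splitting at fixed $m$ is not an asymmetry of the full spectrum. In addition, an axisymmetric matrix $h$ is unchanged by rotation about its symmetry axis, so that particular rotation is a choice of frame. A spectral asymmetry must be sought in the operator $D$ itself, which governs a single Weyl field.

\section{Harmonic analysis of spinor fields in the triaxial geometry}\label{harm}

\subsection{Mode decomposition}

By the Peter--Weyl theorem, two-component spinors split into blocks labelled by $n=0,1,2,\dots$. The $n$th block consists of $n+1$ copies of $\mathbb C^2\otimes V_n$, where $V_n$ has spin $n/2$. On each copy, $A$ acts as a Hermitian matrix $A_n$ of size $2n+2$.

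Each $s_i$ has the eigenvalues $-n,-n+2,\dots,n$, twice each. The $s_i$ obey the anticommutator spin algebra \cite{AK},
\begin{equation}
\{s_1,s_2\}=2s_3\ \ \text{(and cyclic)},\qquad s_i^2=K_i^2,\qquad \sum_iK_i^2=n(n+2). \label{alg}
\end{equation}
We call the $n+2$ smallest eigenvalues of $A_n$ the \emph{lower branch}. The remaining ones, $\lambda_{n,1}\le\dots\le\lambda_{n,n}$, form the \emph{upper branch}. On the round sphere the two branches give the negative and the positive eigenvalues of $D$, respectively.

\subsection{Separation of the two branches}

Let $J_i=(K_i+\sigma_i)/2$, and let $\Pi_\pm$ project onto total spin $j=(n\pm1)/2$. The ranks of $\Pi_+$ and $\Pi_-$ are $n+2$ and $n$. The operator $s_3=1-2\sigma_3J_3$ commutes with $J_3$. In the state $|j,m\rangle$ the Clebsch--Gordan coefficients give $\langle\sigma_3\rangle=\pm2m/(n+1)$. Hence $\Pi_\pm s_3\Pi_\pm=1\mp4J_3^2/(n+1)$ on the range of $\Pi_\pm$. The same holds for the other axes, so on these ranges
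\begin{equation}
\Pi_\pm A_n\Pi_\pm=x+y+z\mp\frac4{n+1}\left(xJ_1^2+yJ_2^2+zJ_3^2\right).
\end{equation}
Since $x\ge y\ge z$, the asymmetric top in brackets is at least $yj(j+1)-(y-z)J_3^2\ge yj+zj^2$. The min--max principle, applied to each of the two subspaces, gives
\begin{equation}
\text{lower branch}\ \le\ x-y-nz,\qquad \lambda_{n,k}\ \ge\ x+y+z. \label{gap}
\end{equation}
The second inequality is strict for $n\ge2$. For $n=1$ it is an equality, because every $s_i$ equals $1$ on the singlet.

\subsection{Monotonicity of the upper branch}

Let $\lambda$ be an upper eigenvalue, and put $u_i=\langle s_i\rangle$ in a normalized eigenvector. By \eqref{alg}, $\{A,s_1\}=2xK_1^2+2zs_2+2ys_3$. Taking expectation values of this identity and its cyclic images gives
\begin{equation}
(\lambda-G)\,u=\begin{pmatrix}x\langle K_1^2\rangle\\ y\langle K_2^2\rangle\\ z\langle K_3^2\rangle\end{pmatrix},\qquad G=\begin{pmatrix}0&z&y\\ z&0&x\\ y&x&0\end{pmatrix}.
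\end{equation}
Every row sum of $G$ is smaller than $x+y+z\le\lambda$. The series $(\lambda-G)^{-1}=\sum_{l\ge0}G^l/\lambda^{l+1}$ therefore converges and has positive entries. The right-hand side is non-negative and non-zero, so $u_i>0$ for each $i$.

When one parameter is varied, eigenvalues and eigenvectors can be chosen analytically, and the derivative of the eigenvalue is the corresponding $u_i$. Thus \emph{every $\lambda_{n,k}$ is strictly increasing in each of $x$, $y$ and $z$}.

\subsection{Bounds on the upper branch}

To count levels we need estimates that are uniform in $n$ and in the ratios of the axes. They are proved in Appendix~\ref{appA}.

First, $\lambda_{n,k}$ is at least the $k$th smallest entry of the list
\begin{equation}
\begin{aligned}
&2x,\,2x,\,4x,\,4x,\,\dots,\,nx,\,nx &&(n\text{ even}),\\
&x+\tfrac{n+1}2(y+z),\ 3x,\,3x,\,\dots,\,nx,\,nx &&(n\text{ odd}).
\end{aligned}\label{list}
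\end{equation}
In particular $\lambda_{n,k}\ge kx$. Second, for $p\ge1$ with $2p+1\le n$,
\begin{align}
\lambda_{n,1}^2&\ge2(n+1)xy, \label{low1}\\
\lambda_{n,2p+1}^2&\ge4p(n+1)xy-4p^2x^2, \label{lowp}
\end{align}
and \eqref{low1} holds for every $n\ge1$. Third, in the opposite direction,
\begin{align}
\lambda_{n,1}&\le x+n(y+z) &&(n\text{ odd}), \label{upodd}\\
\lambda_{n,1}=\lambda_{n,2}&\le2\sqrt{x^2+nxy}+nz &&(n\ge2\text{ even}). \label{upeven}
\end{align}

\section{Level crossing in general Bianchi IX cosmology}\label{cross}

\subsection{Fixed triaxial background}

\subsubsection{The threshold}

By \eqref{Cx} and \eqref{gap}, the lower branch of $D$ is negative for every metric. Only the upper branch can change sign, and so
\begin{equation}
N=\sum_{n\ge1}(n+1)\,\#\{k:\lambda_{n,k}<C\}. \label{N}
\end{equation}
The sum is finite by \eqref{low1}.

By \eqref{gap}, the lowest upper level of $D$ is the singlet level
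\begin{equation}
\epsilon_0=x+y+z-C=\frac{[(\sqrt a+\sqrt b)^2-c]\,[c-(\sqrt b-\sqrt a)^2]}{2abc},
\end{equation}
which equals \eqref{eps0}. The last bracket is positive, so $N=0$ exactly when
\begin{equation}
\sqrt c\le\sqrt a+\sqrt b. \label{tri}
\end{equation}

The lower levels are no closer to zero than $\epsilon_0$. For $n=0$ the level is $-C$, and $C\ge\epsilon_0$ by \eqref{Cx}. For $n\ge1$ their modulus is at least $C-x+y+z=\epsilon_0+2(C-x)$. This proves (i).

In the region \eqref{tri} the least Dirac energy is therefore $\sqrt{M^2+\epsilon_0^2}$. On its boundary $D$ has exactly two zero modes. For $a=b$ the boundary is Hitchin's value $c=4a$.

\subsubsection{All later crossings}

The sign of $\lambda_{n,k}-C$ does not depend on the overall scale, so we may set $a=1$. A ray in the anisotropy plane is then $b=b_0^\zeta$, $c=c_0^\zeta$, with $\zeta\ge0$ and $1\le b_0\le c_0$. By monotonicity, $\lambda_{n,k}$ does not increase with $\zeta$. Direct differentiation gives
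\begin{equation}
2bc\,\zeta\frac{dC}{d\zeta}=(c^2-b^2-1)\ln\frac cb-2\ln b. \label{dC}
\end{equation}

At any zero of $\lambda_{n,k}-C$ we have $\epsilon_0\le0$. Hence $c-b\ge1+2\sqrt b$ and $c^2-b^2\ge15$. Since $\ln(c/b)\ge2(c-b)/(c+b)$, the right-hand side of \eqref{dC} is at least
\[
\tfrac{28}{15}(c-b)^2-2\ln b\ \ge\ \tfrac{112}{15}\,b-2\ln b\ >\ 0.
\]
Every zero is thus a downward crossing with non-zero slope, and there can be at most one.

If $c_0>b_0$, then $C\ge c/2b\to\infty$ while $\lambda_{n,k}\le3n$, so the crossing does occur. If $c_0=b_0$, the ray never leaves the region \eqref{tri}. This proves (ii). It also shows that $N$ never decreases along a ray.

\subsubsection{The number of crossed levels}

Appendix~\ref{appB} inserts the bounds \eqref{list}--\eqref{upeven} into the sum \eqref{N}. The result, valid whenever \eqref{tri} fails, is
\begin{equation}
P>3,\qquad \frac{P^2}{150}\le N\le\frac34P^2. \label{NP}
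\end{equation}
This is (iii). The constants do not depend on the shape. For $c\gg b$, Eq.~\eqref{P} gives $N$ of order $c^4/(ab)^2$. In the narrow channels $a\ll c-b\ll b$ of the Mixmaster potential it gives $N$ of order $(c-b)^4/(ab)^2$, once this quantity is large.

\subsection{Rotating and time-dependent background}

\subsubsection{Net charge}

Consider the Weyl field $\Psi_+$, with $M=0$, on an arbitrary metric \eqref{metric}. Suppose $D$ has no zero mode at the times $t_1$ and $t_2$. We define particles and antiparticles at each of these times by the sign of $D$.

Since $D(t)$ commutes with left translations, it preserves every block. Each block is a finite system of fermionic modes whose total occupation number is conserved. Its charge is this occupation number minus the number of negative levels, which is $(n+1)\big(n+2+\#\{k:\lambda_{n,k}<C\}\big)$. Summing the changes over the blocks gives, for any state,
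\begin{equation}
\Delta Q=N(t_1)-N(t_2). \label{dQ}
\end{equation}
For $\Psi_-$ the sign is reversed. This is the level-crossing argument of Refs.~\cite{Gib1,BS}, and it needs no adiabatic approximation. Rotation and rapid evolution may create pairs, but they do not enter \eqref{dQ}.

Suppose the universe satisfies \eqref{tri} at $t_2$, as it does once it is nearly isotropic. Then $\Delta Q=N(t_1)$, and (i) and (iii) determine when this is non-zero and how large it is.

\subsubsection{Bound by the Hubble rate}

By \eqref{P}, $P\le c^2/4ab$ when $c>a+b$. Together with \eqref{NP} this gives
\begin{equation}
N\le\frac34P^{3/2}\frac{c}{2\sqrt{ab}}=\frac38\left(\frac{|R|}8\right)^{3/2}abc. \label{clr}
\end{equation}

Let $H$ be one third of the expansion of the normal congruence, $\Sigma_{ij}$ its shear, and $\rho$ the energy density it measures, including any cosmological constant. The Hamiltonian constraint is
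\begin{equation}
R+6H^2-\Sigma_{ij}\Sigma^{ij}=16\pi G_{\rm N}\rho.
\end{equation}
It holds for tilted and rotating matter as well. For $\rho\ge0$ it implies $-R\le6H^2$, so \eqref{clr} yields
\begin{equation}
\frac N{\Vol}\le\frac{3}{16\pi^2}\left(\frac34\right)^{3/2}|H|^3<\frac{|H|^3}{8\pi^2}.
\end{equation}
The inequality $P>3$ also shows that $N>0$ requires $H^2ab>4$.

To test the constant, take $a=b=1$ and let $c\downarrow4$. Then $N=2$, $R\to-24$ and $\Vol\to8\pi^2$. Shear-free data with $6H^2=-R$ solve both vacuum constraints, and $|H|\to2$. For these data $N/(\Vol\,|H|^3)\to1/32\pi^2$. This completes the proof of (iv).

In a universe that isotropizes, the charge density created per Weyl species after $t_1$ is therefore at most
\begin{equation}
\frac{|H(t_1)|^3}{8\pi^2}\,\frac{\Vol(t_1)}{\Vol(t_2)}.
\end{equation}

\section{Conclusion}\label{con}

We have determined when the geometry of a general Bianchi IX universe creates a net fermion charge. The Dirac spectrum is symmetric between particles and antiparticles for every rotation. A Weyl field can acquire a net charge, but only if the square roots of the three axes violate the triangle inequality at the initial or the final time. Beyond this threshold the number of crossed levels is of order $(Rab)^2$, uniformly in the shape. The Einstein equations then limit it to less than $1/8\pi^2$ per volume $|H|^{-3}$, however strong the anisotropy or the rotation.

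These results concern free test fields and the charge carried by particles. They do not include back-reaction, the vacuum contribution to the anomalous current, or conversion into baryon number. We have not optimized the constants in \eqref{law}. We also do not know whether $1/32\pi^2$ is the best constant in \eqref{hubble}.

\appendix

\section{Bounds on the upper branch}\label{appA}

\subsection{Projection on eigenvectors of $s_1$}

Write
\[
A=xs_1+\frac{y+z}2(s_2+s_3)+\frac{y-z}2(s_2-s_3).
\]
By \eqref{alg}, $s_2\pm s_3$ maps the eigenspace $s_1=m$ into the eigenspace $s_1=\pm2-m$.

For odd $n$, the eigenspace $s_1=1$ is preserved by $s_2+s_3$. On it,
\[
(s_2+s_3)^2=K_2^2+K_3^2+2s_1=(n+1)^2.
\]
Both eigenvalues $\pm(n+1)$ occur, since $\sigma_1$ commutes with $s_1$ and anticommutes with $s_2+s_3$.

Let $U$ be spanned by all eigenvectors with $s_1\ge2$ and, for odd $n$, by the vector with $s_1=1$ and $s_2+s_3=n+1$. Then $\dim U=n$. The projection of $A_n$ to $U$ is diagonal, with the entries \eqref{list}. The first bound now follows from the min--max principle.

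\subsection{Reduction to a periodic Schr\"odinger operator}

By monotonicity and continuity, it suffices to prove \eqref{low1} and \eqref{lowp} for $z=0$ and $x>y$. In that case
\[
A_n=-\begin{pmatrix}0&B^\dagger\\ B&0\end{pmatrix},\qquad B=xK_1+iyK_2.
\]
If $\varsigma_0\le\dots\le\varsigma_n$ are the singular values of $B$, then $\lambda_{n,k}=\varsigma_k$.

The operator $B^\dagger B$ is the supersymmetric Lipkin--Meshkov--Glick Hamiltonian \cite{UF}, whose gap for integer spin was studied in Ref.~\cite{Un}. We use the classical device of mapping a spin Hamiltonian to an elliptic potential \cite{KI,UZ}. Realize $V_n$ as the span of $e^{im\varphi/2}$, $m=-n,-n+2,\dots,n$, with
\[
K_1=-2i\partial_\varphi,\qquad K_2=n\cos\varphi-2\sin\varphi\,\partial_\varphi,\qquad K_3=n\sin\varphi+2\cos\varphi\,\partial_\varphi.
\]
This realization is not unitary, which does not affect eigenvalues. With $q_\pm=x\pm y\sin\varphi>0$,
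\[
xK_1\pm iyK_2=-2i\,q_\pm^{1+n/2}\,\partial_\varphi\,q_\pm^{-n/2}.
\]

Put $w=(q_+/q_-)^{(n+1)/2}$ and $du=x\,d\varphi/\sqrt{q_+q_-}$. An eigenfunction of $B^\dagger B$, written as $q_+^{n/2}F$, satisfies $-4x^2w^{-1}(wF')'=\varsigma^2F$, where primes denote $d/du$. For $f=w^{1/2}F$ this becomes
\begin{equation}
Lf:=(-\partial_u+W)(\partial_u+W)f=\frac{\varsigma^2}{4x^2}f,\qquad W=-\frac{w'}{2w}=-\frac{(n+1)\,y\cos\varphi}{2\sqrt{q_+q_-}}.
\end{equation}
Measure $u$ from $\varphi=\pi/2$. In terms of Jacobi functions of modulus $y/x$ and quarter period $\tau$,
\begin{equation}
W=\nu\sn u,\qquad \nu=\frac{(n+1)y}{2x}.
\end{equation}

Under $u\to u+4\tau$, the function $f$ is periodic for even $n$ and antiperiodic for odd $n$. Let $\mu_0\le\mu_1\le\dots$ be the eigenvalues of $L$ with this boundary condition. The $n+1$ numbers $\varsigma_k^2/4x^2$ occur among them with multiplicity, so $\varsigma_k^2\ge4x^2\mu_k$.

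\subsection{Lower bounds}

The claims \eqref{low1} and \eqref{lowp} read $\varsigma_1^2\ge4x^2\nu$ and $\varsigma_{2p+1}^2\ge4x^2p(2\nu-p)$. For $\nu<1$ they follow from \eqref{list}, which gives $\varsigma_1\ge x(1+\nu)\ge2x\sqrt\nu$ and $\varsigma_{2p+1}\ge2px$. We now assume $\nu\ge1$.

We use the standard supersymmetric pairing \cite{CKS}. On a bounded interval, the form $\int|f'+Wf|^2$ with free ends has one zero mode. Its other eigenvalues are the Dirichlet eigenvalues of the partner form $\int|g'-Wg|^2=\int\big[|g'|^2+(W^2+W')|g|^2\big]$.

Since $\dn u\ge|\cn u|$, on $[-\tau,\tau]$ we have $\sn'u\ge1-\sn^2u$, and hence $|\sn u|\ge|\tanh u|$. On this interval, therefore,
\begin{equation}
W^2+W'\ \ge\ \nu+\nu(\nu-1)\sn^2u\ \ge\ \nu^2-\frac{\nu(\nu-1)}{\cosh^2u}\ \ge\ \nu. \label{PT}
\end{equation}

\emph{Proof of \eqref{low1}.} Dropping the boundary condition on $[-2\tau,2\tau]$ can only lower the eigenvalues. So $\mu_1$ is at least the lowest Dirichlet eigenvalue of the partner form on this interval. For $g$ with compact support in $(-2\tau,2\tau)$ and any real, locally Lipschitz $\chi$, expanding $\int|g'-Wg+\chi g|^2\ge0$ gives
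\[
\int|g'-Wg|^2\ge\int(\chi'+2W\chi-\chi^2)|g|^2.
\]
Take $\chi$ odd, equal to $\min(W,\sqrt\nu)$ on $[0,\tau]$ and to $\max(\sqrt\nu,\nu/W)$ on $[\tau,2\tau)$. This function is continuous. The bracket on the right is even in $u$, and for $u\ge0$ there are three cases.
\begin{itemize}
\item Where $\chi=W$, it equals $W^2+W'\ge\nu$, by \eqref{PT}.
\item Where $\chi=\sqrt\nu$, we have $W\ge\sqrt\nu$, and it equals $2W\sqrt\nu-\nu\ge\nu$.
\item Where $\chi=1/\sn u$, it equals $2\nu+(|\cn u|\dn u-1)/\sn^2u\ge2\nu-1\ge\nu$.
\end{itemize}
Hence $\mu_1\ge\nu$.

\emph{Proof of \eqref{lowp}.} Let $\delta_1\le\delta_2\le\dots$ be the Dirichlet eigenvalues of the partner form on $[-\tau,\tau]$. Impose the two linear conditions $f(\pm\tau)=0$. The form of $L$ then splits over $[-\tau,\tau]$ and $[\tau,3\tau]$.

On the first interval, freeing the ends shows that the eigenvalues are at least $0,\delta_1,\delta_2,\dots$. On the second they are $\delta_1,\delta_2,\dots$, because $W(u+2\tau)=-W(u)$. The combined list is $0,\delta_1,\delta_1,\delta_2,\delta_2,\dots$. Two conditions shift the index by at most two, so $\mu_{2p+1}\ge\delta_p$.

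Extend Dirichlet functions by zero to the whole line. By \eqref{PT}, $\delta_p$ is at least the $p$th min--max value for the P\"oschl--Teller potential $\nu^2-\nu(\nu-1)/\cosh^2u$. This value is $\nu^2-(\nu-p)^2$ for $p<\nu$, and it is the continuum edge $\nu^2$ otherwise \cite{LL}. In both cases $\delta_p\ge p(2\nu-p)$.

\subsection{Upper bounds}

For odd $n$, the $(n+3)$rd eigenvalue of $xs_1$ is $x$. Since $\|s_i\|=n$, Weyl's perturbation inequality gives \eqref{upodd}.

For even $n$, the total spin is half-integer and $A_n$ commutes with time reversal. Kramers degeneracy then gives $\lambda_{n,1}=\lambda_{n,2}$. Weyl's inequality gives $\lambda_{n,1}\le\varsigma_1+nz$, so it remains to bound $\varsigma_1$. By continuity we may take $x>y$. With $\tanh2\theta=y/x$,
\[
B=\sqrt{x^2-y^2}\;e^{\theta K_3}K_1e^{-\theta K_3}.
\]
Thus $B$ annihilates $f_0\propto e^{\theta K_3}v$, where $K_1v=0$ \cite{UF}. Expectation values below refer to the normalized $f_0$.

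From $Bf_0=0$ we get $\langle K_2\rangle=0$ and $x^2\langle K_1^2\rangle=y^2\langle K_2^2\rangle$. From $B^\dagger B=x^2K_1^2+y^2K_2^2-2xyK_3$ we then get $y\langle K_2^2\rangle=x\langle K_3\rangle$. The trial vector $K_2f_0$ is orthogonal to $f_0$, and $BK_2f_0=2ixK_3f_0$. Therefore
\[
\varsigma_1^2\le4x^2\frac{\langle K_3^2\rangle}{\langle K_2^2\rangle}=4xy\frac{\langle K_3^2\rangle}{\langle K_3\rangle}.
\]

The weights $\pi_m$ of $v$ in the eigenbasis of $K_3$ are even in $m$, as a rotation by $\pi$ about the first axis shows. Using $\coth t\le1+1/t$ and $2\theta\ge y/x$,
\[
\frac{\langle K_3^2\rangle}{\langle K_3\rangle}=\frac{\sum\pi_m\,m^2\cosh2\theta m}{\sum\pi_m\,m\sinh2\theta m}\le n+\frac1{2\theta}\le n+\frac xy.
\]
Hence $\varsigma_1^2\le4(x^2+nxy)$, which proves \eqref{upeven}.

\section{Counting the crossed levels}\label{appB}

Assume $c>(\sqrt a+\sqrt b)^2$, so that $c>4\sqrt{ab}\ge4a$. The last expression in \eqref{P} increases with $c$. At the threshold it equals $4(a+\sqrt{ab}+b)/(\sqrt a+\sqrt b)^2\ge3$. Hence $P>3$. We put
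\[
\gamma=\frac Cx,\qquad T=\frac{C^2}{xy}>P,\qquad \xi=\frac{C-x}{y+z}>1,\qquad d=n+1.
\]

\subsection{Upper bound}

\emph{Case $\gamma\le2$.} By \eqref{list}, only one level per odd $n$ can have crossed, and only if $d/2<\xi$. With $l$ the largest integer below $\xi$, we get $N\le l(l+1)<2\xi^2$. Also
\[
C^2-x^2=2x\xi(y+z)+\xi^2(y+z)^2>2xy\,\xi+y^2+z^2,
\]
so $P>2\xi$. Thus $N<P^2/2$.

\emph{Case $2<\gamma\le3$.} By \eqref{list}, at most one level has crossed for odd $n$, and at most two for even $n$. By \eqref{low1}, crossing requires $d<T/2$. Let $d_0$ be the largest integer below $T/2$. Summing over $2\le d\le d_0$ gives $N\le3l^2+5l$ if $d_0=2l+1$, and $N\le3l^2+l-2$ if $d_0=2l$. Both are at most $\frac89d_0^2$; the two inequalities reduce to $(5l-8)(l-1)\ge0$ and $5l^2-9l+18\ge0$. Hence $N\le\frac29T^2$.

On the other hand,
\[
T=P+\frac{T}{\gamma^2}+\frac yx+\frac{ab}{c^2}\le P+\frac T4+\frac{17}{16}.
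\]
With $P>3$ this gives $T\le\frac{65}{36}P$. Thus $N<0.73\,P^2$.

\emph{Case $\gamma>3$.} The levels $k=1,2$ can have crossed only if $d<T/2$. By \eqref{list} and \eqref{lowp}, the levels $k=2p+1,\,2p+2$ can have crossed only if
\[
2p+1<\gamma\qquad\text{and}\qquad d<T\left(\frac1{4p}+\frac p{\gamma^2}\right).
\]
For every $Y>0$ we have $\sum_{2\le d<Y}d\le\frac9{16}Y^2$, because $\frac12(l^2+l-2)\le\frac9{16}l^2$ is equivalent to $(l-4)^2\ge0$. Therefore
\begin{equation}
\frac N{T^2}\le\frac98\left(\frac14+S\right),\qquad S=\sum_{p\ge1,\ 2p+1<\gamma}\left(\frac1{4p}+\frac p{\gamma^2}\right)^2.
\end{equation}
Since $y\le x$ and $z<x/4$, we also have $P/T\ge1-33/(16\gamma^2)$.

For $3<\gamma\le5$, only $p=1$ contributes and $S\le(13/36)^2$. Then $N<0.428\,T^2$ and $P^2>0.594\,T^2$.

For $\gamma>5$, expanding the square gives
\[
S\le\frac{\pi^2}{96}+\frac1{4\gamma}+\frac1{24\gamma}<0.162.
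\]
Then $N<0.464\,T^2$ and $P^2>0.841\,T^2$.

In all cases $N\le\frac34P^2$.

\subsection{Lower bound}

Put $r=c/b\ge1$. Then $\gamma=(a^2+b^2+c^2)/2bc\le r/2+1/r$.

\emph{Case $\gamma\le4$.} By \eqref{upodd}, one level has crossed for each odd $n<\xi$. If there are $l\ge1$ such values of $n$, then $\xi\le2l+1$ and
\[
N\ge l(l+1)\ge\tfrac29(2l+1)^2\ge\tfrac29\xi^2.
\]
Moreover,
\[
P<\frac{C^2-x^2}{xy}=\xi\left(1+\frac1r\right)(1+\gamma)\le\frac{40}7\,\xi.
\]
For $r\ge7$ the last step follows from $\gamma\le4$. For $1\le r\le7$ it follows because $(1+1/r)(1+r/2+1/r)$ is convex and is below $40/7$ at both endpoints. Hence $N\ge\frac29\left(\frac7{40}\right)^2P^2>P^2/150$.

\emph{Case $\gamma>4$.} Now $r>7$, so $Cz/xy=(a^2+b^2+c^2)/2c^2<0.53$. For even $n$ with $2\le n\le T/7$, Eq.~\eqref{upeven} gives
\[
\frac{\lambda_{n,2}}C\le2\sqrt{\frac1{16}+\frac17}+\frac{0.53}7<1.
\]
Two levels have therefore crossed for each such $n$. The singlet contributes a further $2$ to $N$. With $l=\lfloor T/14\rfloor$,
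\[
N\ge2+2\sum_{i=1}^{l}(2i+1)=2(l+1)^2>\frac{T^2}{98}>\frac{P^2}{150}.
\]
This completes the proof of \eqref{NP}.

\end{document}
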